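# Black holes immersed in modified Chaplygin-like dark fluid and cloud of strings: greybody factors at all frequencies and the limits of the eikonal correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scalar and electromagnetic greybody factors (GBFs) of a black hole surrounded by a modified Chaplygin-like dark fluid (MCDF) and a cloud of strings (CoS) to every order in the inverse multipole number. The *relative* error is uniform over all positive frequencies, whereas the existing correspondences with shadows and quasinormal modes (QNMs) are expansions about the barrier top. The formula holds for any analytic lapse function with two simple horizons and one nondegenerate photon sphere between them. For all MCDF-CoS black holes we also prove that the tunnelling action is strictly convex, and we obtain sharp inequalities between the Lyapunov exponent $\lambda$ and the surface gravities $\kappa_h,\kappa_c$. The Hawking power at large multipole number then has three regimes, which we determine with their prefactors. The shadow formula reproduces this power if and only if $\kappa_h>\lambda$, and the leading-order QNM formula always overestimates it exponentially.

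## I. Introduction

Horizon-scale imaging and gravitational-wave detection give access to the strong-field region of a black hole [1,2]. Three quantities describe how this region acts on light and waves. The shadow records the critical photon orbits, the QNMs describe the ringdown, and the GBFs filter the Hawking radiation [3].

These quantities are related at large multipole number $l$. The photon sphere fixes the eikonal QNMs [4]. Konoplya and Zhidenko expressed the GBF through the first two QNMs [5], and Pedrotti and Calzà expressed it through the shadow [6]. The relations have since been tested on many backgrounds [7,8] and are reviewed in Ref. [9]. All of them come from Wentzel–Kramers–Brillouin (WKB) expansions about the barrier top, and their accuracy is measured by the absolute error.

Hawking emission depends on frequencies where the GBF is small, so it requires control of the relative error. Indeed, Ref. [6] found numerically that the correspondence misses the low-energy Schwarzschild spectrum by orders of magnitude. Recent work compares WKB and numerical GBFs [10], and joins the correspondence to the low-frequency limit in a model tested against numerical data [11].

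The Chaplygin gas is a unified model of the dark sector [12], and the CoS describes a distribution of radial strings [13]. A black hole containing both an MCDF and a CoS was studied in Ref. [14]. Yan, Zhang, Yue and Li [15] computed its shadow, QNMs and GBFs for sample parameters, using third-order WKB for the last two. They found that the CoS has the largest effect and enhances low-frequency transmission. They also reported a discrepancy in the shadow–GBF relation.

Here we prove a single GBF formula with relative error $O(l^{-2N-1})$, for any $N$, uniformly down to zero frequency. We then use it to decide when the correspondences predict the Hawking power.

Several ingredients are known. The relation between transmission and monodromy is due to Refs. [16,17], and monodromy has been combined with exact WKB analysis in holography [18]. The phase-integral expansion is classical [19,20]. Rigorous semiclassical scattering formulas exist separately at positive energies, including the barrier top [21], and at low energy [22]. Our new technical step is one closed contour on which the expansion is valid from zero frequency to beyond the barrier top.

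Section II establishes a convexity property of the metric. Section III applies it to the photon sphere and the tunnelling action. Section IV constructs the contour and derives the QNMs. Section V treats the GBFs and the Hawking power, and Section VI concludes.

## II. Black hole immersed in a modified Chaplygin-like dark fluid and a cloud of strings

The metric is [14,15]
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-a-\frac{2M}{r}+G(r),\tag{1}$$
$$G=-\frac{\Lambda r^2}{3}\,{}_2F_1\!\left[-\frac1{1+\beta},-\frac3\nu;1-\frac3\nu;-\frac{Q^\nu}{Br^\nu}\right],\tag{2}$$
where $\nu=3(1+A)(1+\beta)$ and $\Lambda=[B/(1+A)]^{1/(1+\beta)}$. The fluid pressure is $A\rho-B/\rho^\beta$, with $A\ge0$, $B>0$ and $0\le\beta\le1$. We take $M>0$, fluid intensity $Q\ge0$ and CoS intensity $0\le a<1$.

By a black hole we mean a solution with $f>0$ between two simple zeros $r_h<r_c$. The surface gravities $\kappa_h,\kappa_c$ are the values of $|df/dr|/2$ at these zeros.

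Differentiating Eq. (2) gives the field equation
$$\frac{d(rf)}{dr}=1-a-r^2\rho,\qquad \rho=\left[\frac{B+(Q/r)^\nu}{1+A}\right]^{1/(1+\beta)}.\tag{3}$$
For $A=\beta=0$, where Eq. (2) is singular, we let $f$ be a solution of Eq. (3).

Set $u=1/r$ and $U=f/r^2$. Primes will always denote derivatives with respect to $u$. Equation (3) and its third derivative become
$$3U-uU'=(1-a)u^2-\rho,\qquad uU''''=\rho'''.\tag{4}$$

**Result 1.** *For all $u>0$,*
$$U''''>0\quad(Q>0),\qquad\qquad U''''=0,\quad U'''=-12M\quad(Q=0).\tag{5}$$

*Proof.* The case $Q=0$ is immediate. For $Q>0$ put
$$m=3(1+A),\qquad z=\frac{B}{B+(Qu)^\nu},\qquad q=m(1+\beta z).$$
Then $uz'=-\nu z(1-z)$ and $u\rho'=m(1-z)\rho>0$. Differentiating twice more gives $u^2\rho''=(q-1)u\rho'$ and
$$u^3\rho'''=\left[(q-1)(q-2)-m^2\beta(1+\beta)z(1-z)\right]u\rho'.\tag{6}$$
Let $t=\beta z\le z$. Since $m\ge3$ and $\beta\le1$, the bracket divided by $m^2$ is at least
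$$\left(t+\tfrac23\right)\left(t+\tfrac13\right)-2t(1-t)=3t^2-t+\tfrac29\ge\tfrac5{36}.$$
Equation (4) completes the proof. ∎

## III. Shadow and tunnelling action

### A. Critical photon orbits and black hole shadow

Photon spheres are the zeros of $U'$ between $u_c=1/r_c$ and $u_h=1/r_h$. Because $U'(u_c)=2\kappa_c$ and $U'(u_h)=-2\kappa_h$, their number counted with multiplicity is odd. If there were three zeros $u_i$, the interpolation remainder formula would give
$$U'(u_h)=\tfrac16U''''(\tilde u)\prod_{i=1}^3(u_h-u_i)\ge0$$
for some $\tilde u$, which is false. There is therefore exactly one photon sphere $u_{\rm ps}$, and it is a nondegenerate maximum of $U$.

Its angular velocity, its Lyapunov exponent and the shadow radius seen from $r_O$ are
$$\Omega^2=U(u_{\rm ps}),\qquad \lambda^2=-\tfrac12\Omega^2U''(u_{\rm ps}),\qquad R_s=\frac{\sqrt{f(r_O)}}{\Omega}.\tag{7}$$
Differentiating the first of Eqs. (4) gives a bound of the type studied in Ref. [23]:
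$$\frac{\lambda^2}{\Omega^2}=1-a-\frac{\rho'(u_{\rm ps})}{2u_{\rm ps}}\le1-a.\tag{8}$$

**Result 2.** *Every MCDF-CoS black hole satisfies*
$$\kappa_h\le\frac{3\sqrt3}{4}\,\lambda.\tag{9}$$
*If $Q=0$, then also $\kappa_h>\lambda$.*

*Proof.* With $\xi=\lambda(u-u_{\rm ps})/\Omega^2$, write
$$U/\Omega^2=1-\xi^2+\xi^3\chi(\xi).$$
The integral form of Taylor's remainder and Eq. (5) show that $\chi$ is nondecreasing.

At the horizons $\xi_c<0<\xi_h$ we have $\chi=(\xi^2-1)/\xi^3$. For negative $\xi$ this expression is at least $-2/\sqrt{27}$. Hence $\chi(\xi_h)\ge-2/\sqrt{27}$, which forces $\xi_h\ge\sqrt3/2$. Therefore
$$\frac{2\kappa_h}{\lambda}=2\xi_h-3\xi_h^2\chi-\xi_h^3\frac{d\chi}{d\xi}\le\frac3{\xi_h}-\xi_h\le\frac{3\sqrt3}2 .$$

For $Q=0$, $\chi$ is a negative constant. Then $\xi_h<1$ and the first inequality is an equality, so $\kappa_h>\lambda$. ∎

The constant in Eq. (9) is sharp, since it is approached for $Q=0$ and $B\to0$.

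### B. Convexity of the tunnelling action

A ray with inverse impact parameter $k<\Omega$ lies outside the shadow, and can reach the horizon only by tunnelling. Its action per unit angular momentum is
$$S(k)=2\int_{U>k^2}\sqrt{U-k^2}\,\frac{du}{U},\qquad 0\le k\le\Omega,\tag{10}$$
where the integral is taken between the horizons.

**Result 3.** *For every MCDF-CoS black hole,*
$$S_{kk}>0\ \text{ on }[0,\Omega],\qquad S_k(0)=-\frac\pi{\kappa_h}-\frac\pi{\kappa_c},\qquad S_k(\Omega)=-\frac{2\pi}\lambda.\tag{11}$$
*Consequently*
$$\lambda>\frac{2\kappa_h\kappa_c}{\kappa_h+\kappa_c},\tag{12}$$
$$\frac{2\pi}{\lambda}(\Omega-k)<S(k)<\left(\frac\pi{\kappa_h}+\frac\pi{\kappa_c}\right)(\Omega-k)\qquad(0\le k<\Omega).\tag{13}$$

*Proof.* Define an increasing analytic coordinate $y(u)\in[-1,1]$ by $U=\Omega^2(1-y^2)$. Its Jacobian $J=du/dy>0$ takes the values
$$J(0)=\Omega^2/\lambda,\qquad J(1)=\Omega^2/\kappa_h,\qquad J(-1)=\Omega^2/\kappa_c.$$
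Put $y_0=\sqrt{1-k^2/\Omega^2}$ and $\varphi=\arctan\big[ky/\big(\Omega\sqrt{y_0^2-y^2}\big)\big]$. Then
$$\varphi_y=\frac{k}{\Omega(1-y^2)\sqrt{y_0^2-y^2}},\qquad \varphi_k=\frac{y}{\Omega y_0^2\sqrt{y_0^2-y^2}}.$$

Differentiating Eq. (10) and integrating by parts gives
$$-S_k=\frac2{\Omega^2}\int_{-y_0}^{y_0}J\varphi_y\,dy=\frac{\pi}{\Omega^2}\left[J(y_0)+J(-y_0)\right]-\frac2{\Omega^2}\int_{-y_0}^{y_0}J_y\varphi\,dy.\tag{14}$$
The last integral vanishes as $k\to0$ and as $k\to\Omega$. This proves the two endpoint values.

On differentiating Eq. (14), the boundary terms cancel. One more integration by parts yields
$$S_{kk}=\frac2{\Omega^2}\int_{-y_0}^{y_0}J_y\varphi_k\,dy=\frac2{\Omega^3}\int_{-1}^1J_{yy}(y_0t)\sqrt{1-t^2}\,dt.\tag{15}$$

It remains to prove $J_{yy}>0$. This step adapts the criteria of Schaaf and Chicone for the period of an oscillator [24,25]. With $v=\Omega^2-U$ we have $J^2=4\Omega^2v/v'^2$, and hence
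$$J_{yy}=\frac{2\Omega^2JH}{v'^4},\qquad H=6vv''^2-3v'^2v''-2vv'v'''.$$
Direct differentiation shows that
$$3v''H'-5v'''H=2vv'D,\qquad D=5v'''^2-3v''v''''.\tag{16}$$

By Result 1, $v''$ is concave. The set where $v''>0$ is thus an interval containing $u_{\rm ps}$, and $D>0$ on it. There $H(v'')^{-5/3}$ vanishes at $u_{\rm ps}$, and by Eq. (16) its derivative has the sign of $v'$. So $H>0$ on this interval except at $u_{\rm ps}$, where Eq. (16) gives $H/v'^4\to D/(12v''^3)>0$.

At a point with $v''\le0$, concavity implies $v'v'''<0$. All three terms of $H$ are then nonnegative, and the last is positive.

Thus $J_{yy}>0$ throughout, which proves Eq. (11). Equations (12) and (13) follow because $S_k$ increases strictly and $S(\Omega)=0$. ∎

The constants in Eqs. (12) and (13) are sharp. In the Nariai limit of the $Q=0$ family, $U/\Omega^2\to1-\xi^2$, and both $\kappa_h/\lambda$ and $\kappa_c/\lambda$ tend to one.

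## IV. Quasinormal modes

Let $x$ be the tortoise coordinate, $dx=dr/f$, with $x=0$ at the photon sphere. Massless test fields obey
$$\Psi_{xx}+\left[\omega^2-U(L^2+w)\right]\Psi=0,\qquad L=\sqrt{l(l+1)},\tag{17}$$
where $w=r\,df/dr$ for the scalar field and $w=0$ for the electromagnetic field. We write $k=\omega/L$ and treat $L$ as a large real parameter. Constants in estimates may depend on the background and the expansion order, but not on $L$ or $\omega$.

This section and Result 5 use only three properties, all of which hold for MCDF-CoS black holes:

1. The functions $f$ and $w$ are real analytic on $[r_h,r_c]$.
2. The lapse is positive between two simple zeros $r_h$ and $r_c$.
3. Between these zeros, $U$ has a single critical point, which is nondegenerate.

### A. Analytical method

#### 1. Monodromy around both horizons

The functions $\zeta_h=e^{2\kappa_hx}$ and $\zeta_c=e^{-2\kappa_cx}$ are holomorphic coordinates near $r_h$ and $r_c$. Both horizons are regular singular points of Eq. (17). For $\operatorname{Re}\omega>0$ there are Frobenius solutions
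$$h_\pm=e^{\pm i\omega x}[1+O(\zeta_h)],\qquad c_\pm=e^{\pm i\omega x}[1+O(\zeta_c)].$$
Along the real interval they are related by
$$h_\pm=\alpha_\pm c_\pm+\gamma_\pm c_\mp,\qquad \alpha_+\alpha_--\gamma_+\gamma_-=1,\tag{18}$$
where the second equation expresses the constancy of the Wronskian.

The coefficients are holomorphic in $\omega$, and $\alpha_+(\omega)=\overline{\alpha_-(\bar\omega)}$. The QNMs are the zeros of $\alpha_-$. For real $\omega$, the GBF is $\Gamma_l=1/(\alpha_+\alpha_-)$.

Put $\theta_{h,c}=\pi\omega/\kappa_{h,c}$. A counterclockwise circuit of $r_h$ multiplies $h_\pm$ by $e^{\mp\theta_h}$, and one of $r_c$ multiplies $c_\pm$ by $e^{\pm\theta_c}$. As in Refs. [16,17], the monodromy $\mathsf M$ around both horizons therefore satisfies
$$\begin{aligned}\operatorname{tr}\mathsf M&=2\alpha_+\alpha_-\cosh(\theta_h-\theta_c)-2\gamma_+\gamma_-\cosh(\theta_h+\theta_c)\\&=2\cosh(\theta_h+\theta_c)-4\alpha_+\alpha_-\sinh\theta_h\sinh\theta_c.\end{aligned}\tag{19}$$
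Since $\det\mathsf M=1$, the trace does not depend on the orientation of the loop.

#### 2. A frequency-independent contour

We construct a loop $\mathcal C$ around both horizons, and a continuous branch of $p=(U-k^2)^{1/2}$ on it, such that
$$\operatorname{Re}(p\,dx)\ge c_0|dx|\quad\text{on }\mathcal C\tag{20}$$
with one constant $c_0>0$ for all $k$ in a complex neighbourhood $\mathcal K$ of $[0,\Omega]$.

Near each horizon, $U$ is a real power series in $\zeta$ with no constant term and a positive linear coefficient. Choose $X$ so large that, on each disc $|\zeta|\le e^{-2\kappa X}$, $\operatorname{Im}U$ has the sign of $\operatorname{Im}\zeta$ and $U<0$ for $\zeta<0$. For small $\delta>0$, the loop has four pieces:

1. The segment from $x=-X+i\delta$ to $x=X+i\delta$.
2. The clockwise arc $x=X+is$ around $r_c$, with $\delta\le s\le\pi/\kappa_c-\delta$.
3. The segment from $x=X-i\delta$ to $x=-X-i\delta$.
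4. The clockwise arc $x=-X-is$ around $r_h$, with $\delta\le s\le\pi/\kappa_h-\delta$.

These pieces join in the $r$ plane because $\zeta_{h,c}$ are periodic in $\operatorname{Im}x$. As $\delta\to0$ they become the two horizon circuits used in Eq. (19), with reversed orientation.

On the segments, $U\notin(-\infty,\Omega^2]$ if $\delta$ is small. Indeed,
$$\operatorname{Im}U(t+i\delta)=\delta\,[U_x(t)+O(\delta^2)],$$
and the only zero of $U_x$ is a simple one at $t=0$. So $U$ can be real only when $t=O(\delta^2)$, and at such a point
$$U=\Omega^2(1+\lambda^2\delta^2)+O(\delta^3)>\Omega^2.$$
On the arcs $\zeta$ is never positive, so $U\notin[0,\infty)$.

For $0\le k\le\Omega$ we may therefore use principal square roots to define, on the four pieces in order,
$$p=\sqrt{U-k^2},\qquad -i\sqrt{k^2-U},\qquad -\sqrt{U-k^2},\qquad i\sqrt{k^2-U}.$$
At the four junctions, starting with the end of the first piece, $\operatorname{Im}U$ has signs $-,+,-,+$. Since $\sqrt Z=\pm i\sqrt{-Z}$ for $\pm\operatorname{Im}Z>0$, the definitions agree at every junction.

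On each piece $p\,dx/|dx|$ is a principal square root, with positive real part. Compactness gives Eq. (20) on $[0,\Omega]$, and continuity extends it to $\mathcal K$.

On the four pieces, $\arg p$ lies in intervals of length $\pi$ centred at $0$, $-\pi/2$, $-\pi$ and $-3\pi/2$. It thus changes by $-2\pi$ around $\mathcal C$, so $p^{-1/2}$ changes sign.

For $0<k<\Omega$, Cauchy's theorem lets us take $\delta\to0$ and then $X\to\infty$ in $\oint p\,dx$. The segments give complex conjugate contributions whose sum tends to $S(k)$. Each arc gives $\pi k/\kappa$. Hence
$$\oint_{\mathcal C}p\,dx=S(k)+\frac{\pi k}{\kappa_h}+\frac{\pi k}{\kappa_c}.\tag{21}$$
This identity continues $S$ holomorphically to $\mathcal K$. We fix $k_1>\Omega$ such that $[0,k_1]\subset\mathcal K$ and $S_k<0$ on $[0,k_1]$.

#### 3. Expansion and error bound

Fix $N\ge0$ and set
$$P=Lp\Big(1+\sum_{j=1}^NL^{-2j}g_j\Big),\qquad \varepsilon=\frac{L^2p^2+Uw-P^2-P^{1/2}(P^{-1/2})_{xx}}{P^2}.\tag{22}$$
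The coefficient $g_j$ first enters the numerator as $-2L^{2-2j}p^2g_j$. We can thus choose the $g_j$ recursively so that $\varepsilon=O(L^{-2N-2})$ on $\mathcal C$.

Each $g_j$ is a real polynomial in $p^{-2}$, $Uw$, and the $x$ derivatives of $U$ and $Uw$. In particular, it is single valued on $\mathcal C$. We define
$$\Phi_j(k)=\oint_{\mathcal C}p\,g_j\,dx,\qquad\text{where}\quad g_1=\frac{Uw}{2p^2}+\frac{U_{xx}}{8p^4}-\frac{5U_x^2}{32p^6}.\tag{23}$$
Conjugation reverses $\mathcal C$ and sends $p$ to $-\bar p$, so $\Phi_j$ is real for real $k$.

Let $d\sigma=P\,dx$. For large $L$, Eq. (20) gives $\operatorname{Re}d\sigma\ge c|d\sigma|$ with a fixed $c>0$. The function $\Psi=P^{-1/2}\exp\int(1+\eta)\,d\sigma$ solves Eq. (17) precisely when $\eta_\sigma+2\eta=\varepsilon-\eta^2$. We seek a periodic solution from
$$\eta(\sigma)=\int_{-\infty}^{\sigma}e^{-2(\sigma-\tilde\sigma)}(\varepsilon-\eta^2)\,d\tilde\sigma,\tag{24}$$
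where the path winds around $\mathcal C$ infinitely often.

On continuous periodic functions with the supremum norm, this integral operator has norm at most $1/(2c)$. If $\|\varepsilon\|<c^2$, the right side of Eq. (24) maps the ball $\|\eta\|\le\|\varepsilon\|/c$ into itself. Its Lipschitz constant there is at most $\|\varepsilon\|/c^2<1$. A periodic solution therefore exists, and it is holomorphic in $k$ as the uniform limit of the iterates.

After one circuit, $\Psi$ is multiplied by $-e^\Phi$, where
$$\Phi=\oint_{\mathcal C}(1+\eta)P\,dx,\qquad \Big|\Phi-\oint_{\mathcal C}P\,dx\Big|\le\frac{\|\varepsilon\|}{c}\oint_{\mathcal C}|P\,dx|=O(L^{-2N-1}).\tag{25}$$
Thus $\operatorname{tr}\mathsf M=-2\cosh\Phi$. Substitution into Eq. (19) gives the exact identity
$$\alpha_+\alpha_-=\frac{(1+e^{\Theta})(1+e^{-\Phi-\theta_h-\theta_c})}{(1-e^{-2\theta_h})(1-e^{-2\theta_c})},\qquad \Theta=\Phi-\theta_h-\theta_c.\tag{26}$$
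By Eq. (20), $\operatorname{Re}\Phi$ grows linearly with $L$. The second factor in the numerator is therefore exponentially close to one.

Finally, Eqs. (21) and (25) show that, uniformly on $\mathcal K$,
$$\Theta=\Theta_N+O(L^{-2N-1}),\qquad \Theta_N=L\,S(k)+\sum_{j=1}^NL^{1-2j}\Phi_j(k).\tag{27}$$

### B. Eikonal correspondence and shadow relationship

For $\operatorname{Re}\omega>0$, the coefficient $\alpha_-$ has no zero with $\operatorname{Im}\omega\ge0$. On the real axis $|\alpha_-|\ge1$. Above it, a zero would give a nonreal eigenvalue $\omega^2$ of a self-adjoint operator.

By conjugation, $\alpha_+\neq0$ in the lower half-plane. The QNMs with $\operatorname{Re}\omega>0$ and $k\in\mathcal K$ are thus exactly the solutions of $e^\Theta=-1$ with $\operatorname{Im}\omega<0$.

Since $S$ has a simple zero at $\Omega$, Rouché's theorem gives one nearby solution of $\Theta=2\pi i(n+\frac12)$ for each fixed $n$. Expanding Eq. (27) about $\Omega$ then proves the following.

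**Result 4.** *For large $L$, the QNMs within a bounded distance of $\Omega L$ are simple. They are labelled by $n=0,1,\dots$ and satisfy*
$$\omega_n=\Omega L-i\left(n+\tfrac12\right)\lambda+\frac{\lambda}{2\pi L}\left[\Phi_1(\Omega)-\tfrac12\left(n+\tfrac12\right)^2\lambda^2S_{kk}(\Omega)\right]+O(L^{-2}).\tag{28}$$

Expansions of this kind are known for Schwarzschild–de Sitter black holes [26]. Here Result 3 also fixes the sign of the overtone shift. For every MCDF-CoS black hole, $\operatorname{Re}\omega_{n+1}<\operatorname{Re}\omega_n$ at large $l$, as seen for one parameter set in Table III of Ref. [15].

## V. Greybody factors

Evaluating the same phase on the real axis gives our main formula.

**Result 5.** *For each $N\ge0$, as $L\to\infty$,*
$$\boxed{\;\Gamma_l(\omega)=\frac{\left(1-e^{-2\pi\omega/\kappa_h}\right)\left(1-e^{-2\pi\omega/\kappa_c}\right)}{1+e^{\Theta_N}}\left[1+O(L^{-2N-1})\right]\;}\tag{29}$$
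*uniformly for $0<\omega\le k_1L$. For $\omega\ge k_1L$, one has $\Gamma_l=1+O(L^{-2N-1})$ uniformly.*

*Proof.* The first statement follows from Eqs. (26) and (27), because $\Theta_N$ is real.

For $k\ge k_1$, use Eq. (22) on the real $x$ axis with $p=i\sqrt{k^2-U}$. Then $\sigma=is$ with $s$ real, and $\psi=P^{1/2}\Psi$ obeys $\psi_{ss}+(1+\varepsilon)\psi=0$.

The quantity $p^{-2}$ is bounded uniformly in $k\ge k_1$. Every term of $\varepsilon$ contains $Uw$ or a derivative of $U$ or $Uw$, and these decay exponentially at both ends. Hence $\int|\varepsilon|\,ds=O(L^{-2N-1})$ uniformly.

Variation of constants in the basis $e^{\pm is}$, followed by Gronwall's inequality, bounds the reflection amplitude by a constant times this integral. Flux conservation completes the proof. ∎

### A. Eikonal limit connection

We compare Eq. (29) with the shadow formula [6,15] and the leading-order QNM formula [5]:
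$$\Gamma^{\rm sh}=\frac1{1+e^{2\pi(\Omega L-\omega)/\lambda}},\qquad \Gamma^{\rm QNM}=\left[1+\exp\frac{\pi\left[\omega^2-(\operatorname{Re}\omega_0)^2\right]}{2\operatorname{Re}\omega_0\operatorname{Im}\omega_0}\right]^{-1}.\tag{30}$$

**Absolute error.** Put $t=\omega-\Omega L$. For $k\le k_1$ we have $LS=-2\pi t/\lambda+O(t^2/L)$. The exponents $LS$ and $-2\pi t/\lambda$ have the same sign, and both have modulus at least $b|t|$ for some $b>0$. Their Fermi functions therefore differ by $O(t^2e^{-b|t|}/L)$. The two thermal factors change the GBF by an amount exponentially small in $L$. It follows that
$$\sup_{\omega>0}|\Gamma_l-\Gamma^{\rm sh}|=O(1/L).$$

Reference [15] uses $l$ in place of $L$. Since $L-l\to\frac12$, this shifts the exponent by $\pi\Omega/\lambda$ in the limit. The maximum error of that version therefore tends to $\tanh[\pi\Omega/(4\lambda)]$, which exceeds $0.65$ by Eq. (8). The discrepancy reported there persists as $l\to\infty$, and replacing $l$ by $L$ removes it.

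**Relative error.** By Eq. (13), $\Gamma^{\rm sh}/\Gamma_l$ grows exponentially with $L$ at every fixed $k\in(0,\Omega)$.

The overtone corrections of Ref. [5] make the exponent a cubic polynomial in $\omega^2$. No fixed degree suffices. Given a degree $d$ and an interval $[k_-,k_+]\subset(0,\Omega)$ with $k_-<k_+$, there is $b>0$ such that, for large $L$,
$$\max_{k_-\le k\le k_+}\left|\ln\left[\Gamma_l(Lk)\left(1+e^{\Pi(k^2)}\right)\right]\right|\ge bL\tag{31}$$
for every real polynomial $\Pi$ of degree at most $d$.

To prove this, suppose that the left side is $o(L)$ along some sequence. Since $S>0$ on the interval, Eq. (29) gives $\Pi(k^2)/L\to S(k)$ uniformly there. Polynomials of bounded degree form a closed space, so $S$ would be a polynomial in $k^2$. By analyticity this would hold down to $k=0$, contradicting $S_k(0)\ne0$.

### B. Hawking power

The power that the event horizon sends across the barrier, per polarization and multipole, is [3]
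$$\mathcal P_l=\frac{2l+1}{2\pi}\,I,\qquad I=\int_0^\infty\frac{\omega\,\Gamma_l(\omega)}{e^{2\pi\omega/\kappa_h}-1}\,d\omega.\tag{32}$$
The inward radiation of the cosmological horizon is not subtracted.

Tunnelling and thermal suppression combine into $F(k)=S(k)+2\pi k/\kappa_h$. By Result 3, $F$ is strictly convex on $[0,\Omega]$, and
$$F_k(0)=\frac\pi{\kappa_h}-\frac\pi{\kappa_c},\qquad F_k(\Omega)=\frac{2\pi}{\kappa_h}-\frac{2\pi}\lambda.\tag{33}$$
Its unique minimizer $k_*$ equals $\Omega$ if $\kappa_h\ge\lambda$, equals $0$ if $\kappa_h\le\kappa_c$, and is interior otherwise. The first two conditions are mutually exclusive by Eq. (12).

**Result 6.** *For every MCDF-CoS black hole, as $L\to\infty$,*
$$I\sim\begin{cases}\dfrac{\lambda\Omega L}{2\sin(\pi\lambda/\kappa_h)}\,e^{-2\pi\Omega L/\kappa_h},&\kappa_h>\lambda,\\[3mm] k_*\sqrt{\dfrac{2\pi L^3}{S_{kk}(k_*)}}\;e^{-LF(k_*)},&\kappa_c<\kappa_h<\lambda,\\[3mm] \dfrac{4\kappa_h^3\kappa_c^3}{\pi^2(\kappa_c^2-\kappa_h^2)^2}\,e^{-LS(0)},&\kappa_h<\kappa_c.\end{cases}\tag{34}$$
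*At $\kappa_h=\lambda$ the second line holds with an extra factor $\frac12$. At $\kappa_h=\kappa_c$ one has $I\sim Le^{-LS(0)}/S_{kk}(0)$.*

*Proof.* Suppose first that $\kappa_h>\lambda$. Put $\omega=\Omega L+t$ and divide the integrand by $\Omega Le^{-2\pi\Omega L/\kappa_h}$. By Eqs. (13) and (29), the quotient is bounded by a constant times the integrable function
$$(1+|t|)\,e^{-2\pi t/\kappa_h}\min\left(1,e^{2\pi t/\lambda}\right).$$
Dominated convergence gives the limit
$$\int_{-\infty}^\infty\frac{e^{-2\pi t/\kappa_h}}{1+e^{-2\pi t/\lambda}}\,dt=\frac{\lambda}{2\sin(\pi\lambda/\kappa_h)}.$$

Now let $\kappa_h\le\lambda$. The range $\omega>\Omega L$ contributes $O(Le^{-LF(\Omega)})$, which is negligible against each of the remaining claimed values. By Eq. (29), the rest of the integral is
$$\left[1+O(L^{-1})\right]\int_0^{\Omega L}\omega\,e^{-LF(\omega/L)}\,\frac{1-e^{-2\pi\omega/\kappa_c}}{1+e^{-LS(\omega/L)}}\,d\omega.$$
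The fraction lies between zero and one.

If $\kappa_c\le\kappa_h\le\lambda$, then $F_k(k_*)=0$. Substitute $k=k_*+t/\sqrt L$. The fraction tends to one for every admissible $t\ne0$, and $\min S_{kk}>0$ supplies a Gaussian majorant. The resulting full-line or half-line Gaussian integrals give the second line and both borderline cases.

If $\kappa_h<\kappa_c$, convexity gives $L[F(\omega/L)-F(0)]\ge F_k(0)\omega$, with equality in the limit $L\to\infty$. Hence
$$e^{LS(0)}I\to\int_0^\infty\omega\,e^{-F_k(0)\omega}\left(1-e^{-2\pi\omega/\kappa_c}\right)d\omega,$$
which is the third line. ∎

The change at $\kappa_h=\lambda$ is the crossover from thermal activation to tunnelling familiar from Affleck's theory of metastable decay [27]. The threshold also coincides with the chaos bound $\lambda\le2\pi T_H$ [28], whose violation by near-extremal photon spheres was noted in Ref. [29]. The next result shows that it decides whether the shadow predicts the emission.

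**Result 7.** *Let $I^{\rm sh}$ and $I^{\rm QNM}$ be obtained by inserting Eqs. (30) into Eq. (32). For every MCDF-CoS black hole:*

1. *The ratio $I^{\rm sh}/I$ tends to one if and only if $\kappa_h>\lambda$. It grows as $L^{1/2}$ when $\kappa_h=\lambda$, and exponentially when $\kappa_h<\lambda$.*
2. *For all sufficiently large $L$, $I^{\rm QNM}/I\ge e^{\pi\Omega L/(2\lambda)}$.*

*Proof.* For $\kappa_h>\lambda$, the first part of the preceding proof also applies to $\Gamma^{\rm sh}$, because $\omega/(1-e^{-2\pi\omega/\kappa_h})\le\omega+\kappa_h/(2\pi)$.

For $\kappa_h=\lambda$,
$$e^{2\pi\Omega L/\lambda}I^{\rm sh}=\int_0^\infty\frac{\omega\,d\omega}{(1-e^{-2\pi\omega/\lambda})(1+e^{2\pi(\omega-\Omega L)/\lambda})}\sim\frac{\Omega^2L^2}2,$$
whereas the true prefactor is of order $L^{3/2}$.

For the other claims we use Eq. (13) in the form
$$F(k)\ge\frac{2\pi(\Omega-k)}\lambda+\frac{2\pi k}{\kappa_h}\ge\frac{2\pi\Omega}{\max(\lambda,\kappa_h)}.\tag{35}$$
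Both functions in Eq. (30) increase with $\omega$. Each approximate integral is therefore at least $\kappa_h^2/24$ times the value of its GBF at $\omega=0$.

If $\kappa_h<\lambda$, the first inequality in Eq. (35) is strict for $k<\Omega$, and the second is strict for $k>0$. Thus $F(k_*)>2\pi\Omega/\lambda$, while $\Gamma^{\rm sh}(0)\sim e^{-2\pi\Omega L/\lambda}$. This completes the first claim.

Equation (28) gives $\Gamma^{\rm QNM}(0)\sim e^{-\pi\Omega L/\lambda}$. Equations (9) and (35) give
$$F(k_*)\ge\frac{8}{3\sqrt3}\,\frac{\pi\Omega}{\lambda}>\frac32\,\frac{\pi\Omega}{\lambda},$$
which proves the second claim. ∎

### C. GBF results and discussion

**Fluid intensity.** All three regimes of Eq. (34) occur. For $a=\beta=0$ and $A=1/3$, the lapse is
$$f=1-\frac{2M}r+\frac{3Q^4}{4r^2}-\frac{Br^2}4.$$
Take $B$ small. At $Q=0$, Result 2 places the black hole in the first regime. As $Q$ approaches the value where the Cauchy and event horizons merge, $\kappa_h\to0$ while $\kappa_c$ stays bounded away from zero. The black hole is then in the third regime.

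The closed conditions $\kappa_h\ge\lambda$ and $\kappa_h\le\kappa_c$ are disjoint, so the second regime occurs in between. Although $Q$ had little effect on the GBFs sampled in Ref. [15], it can thus change the mechanism of emission.

**String cloud scaling.** The CoS can be removed by the rescaling familiar from global monopoles [30]. Put $\hat r=(1-a)r$ and $\hat f=f/(1-a)$. Then $\hat f$ solves Eq. (3) with
$$\hat a=0,\qquad \hat B=B(1-a)^{-3(1+\beta)},\qquad \hat Q=Q(1-a)^{A/(1+A)},$$
and Eq. (17) gives
$$\Gamma(\omega;L)=\hat\Gamma\!\left(\frac{\omega}{(1-a)^2};\frac{L}{\sqrt{1-a}}\right).\tag{36}$$
At fixed $\hat f$, the expansion parameter is therefore $\sqrt{1-a}/L$. Results 4–7 then apply to every fixed $l\ge1$ as $a\to1$.

In this limit the exponential decay in Eq. (34) makes the dipole dominate the sum over multipoles. The total photon power is asymptotic to
$$\frac3\pi(1-a)^4\,\hat I\Big|_{L=\sqrt{2/(1-a)}},$$
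so it is exponentially small in $(1-a)^{-1/2}$.

**Low-frequency transmission.** With the other original parameters fixed, $\partial\Omega^2/\partial a=-u_{\rm ps}^2<0$. The CoS thus always lowers the eikonal threshold, as found for sample values in Ref. [15]. Far below the threshold, however, its effect can reverse.

Take $Q=0$ and let $\mu=9\Lambda M^2/(1-a)^3<1$. The substitution
$$u=\frac{1-a}{6M}\left[1+2\sin\left(\frac\pi6+\frac\vartheta3\right)\right]\quad\text{gives}\quad U=\frac{(1-a)^3}{54M^2}\,(1+\cos\vartheta-2\mu).$$
The Mehler–Dirichlet integral and Pfaff's transformation then yield
$$S(0)=\frac{2\pi}{\sqrt{1-a}}\,{}_2F_1\!\left[\tfrac16,\tfrac56;1;1-\mu\right]=\frac{2\pi}{(9\Lambda M^2)^{1/6}}\,{}_2F_1\!\left[\tfrac16,\tfrac16;1;1-\frac1\mu\right].\tag{37}$$
By Euler's integral, the last expression increases strictly with $\mu$, and hence with $a$.

Equation (29) now shows that a denser cloud transmits exponentially less at fixed $\omega$ and large $l$. Between the two thresholds it transmits more. The GBF curves for two values of $a$ therefore cross at all large $l$. By continuity, this remains true for sufficiently small $Q$.

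## VI. Summary and conclusions

A single phase function determines both the photon-sphere QNMs and the GBFs of an MCDF-CoS black hole. Its expansion gives the GBF with relative error $O(l^{-2N-1})$ at all frequencies. The shadow relation retains only the tangent to the tunnelling action at the barrier top. No exponent of fixed degree in $\omega^2$ has bounded relative error below the barrier.

The MCDF equation of state makes the action strictly convex. The Hawking power at large multipole number is consequently dominated by the photon sphere for $\kappa_h>\lambda$, by one tunnelling trajectory for $\kappa_c<\kappa_h<\lambda$, and by frequencies of order $l^0$ for $\kappa_h<\kappa_c$. The shadow formula predicts the power only in the first case.

The geometric inequalities are exact, while the wave results are asymptotic in $L/\sqrt{1-a}$. We have not shown that the error constants remain bounded as horizons merge or as $B\to0$, and we have not assessed the numerical accuracy at small $l$ and moderate $a$. The scalar monopole, gravitational perturbations and rotating backgrounds remain to be treated.
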